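\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\sT}{T_{\infty}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\col}{/\!\!/}
\newcommand{\bs}{\backslash}

\title{A SHORT PROOF OF THE ADDITIVITY OF\\ STABLE PRESENTATION LENGTH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshida proved that the stable presentation length is additive for free products
and JSJ decompositions, and that for closed 3-manifolds it agrees with the
simplicial volume up to bounded factors. We give a short proof of these results,
and of his theorem comparing the relative and absolute invariants.
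It uses neither Delzant's theorem on rigid and reduced decompositions
nor the reduction theory of lattices.
\end{abstract}

\section{Introduction}

By the work of Gromov~\cite{gromov}, Thurston~\cite{thurston} and Soma~\cite{soma},
together with geometrization~\cite{perelman1,perelman2},
the simplicial volume of a closed orientable 3-manifold $M$ is
\begin{equation}\label{eq:soma}
\|M\|=\bigl(\vol(N_{1})+\dots+\vol(N_{m})\bigr)/V_{3}.
\end{equation}
Here the $N_{j}$ are the hyperbolic JSJ pieces of the prime summands of $M$,
and $V_{3}$ is the volume of the regular ideal tetrahedron.
This number depends only on $\pi_{1}(M)$, so one would like to read it
from presentations of the group.

Delzant~\cite{delzant} measured a finitely presentable group $G$ by the least
number $T(G)$ of triangles in a presentation complex.
Cooper~\cite{cooper} showed that $\pi\cdot T$ bounds the volume of a closed
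hyperbolic 3-manifold. Dehn filling rules out a converse, but
Delzant and Potyagailo~\cite{dp} obtained one for a relative version of $T$.
Another remedy is to stabilize over finite coverings, as
Milnor and Thurston~\cite{mt} and Francaviglia, Frigerio and Martelli~\cite{ffm}
did for triangulations and spines.

Yoshida~\cite{yoshida} introduced the stabilization $\sT$ of $T$.
His main result is that $\sT$ is additive for free products and JSJ decompositions
(Theorems~\ref{thm:free} and~\ref{thm:jsj} below), and consequently that
\[
C\cdot\sT(\pi_{1}(M))\leq\|M\|\leq\frac{\pi}{V_{3}}\,\sT(\pi_{1}(M))
\]
for all closed 3-manifolds $M$ and a universal $C>0$ (Corollary~\ref{cor:main}).
His proof, the only one we know of, has two substantial parts.
The first is Delzant's lower bound for $T$ under a rigid and reduced decomposition
\cite[Theorem II]{delzant}, with the verification of these two conditions for
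3-manifolds \cite[Proposition I.6.1]{delzant}.
The second is \cite[Theorem 4.2]{yoshida}: for a residually finite group,
$\sT$ is unchanged when taken relative to free abelian subgroups of rank at least two.
This is proved by choosing reduced bases of lattices and counting cells of
several types near the boundary of a fundamental domain.

We prove the same statements with two simplifications.
The main one removes Delzant's theorem.
If $G$ acts on a tree, a single collapse turns a complex for $G$ into a complex for
any given vertex group, and each triangle survives at no more than one vertex.
The isotropy groups which appear are uncontrolled subgroups of the edge groups.
After stabilization there is no need to control them, because one half of the
relative theorem holds for free abelian groups of \emph{every} finite rank.
The second simplification concerns the relative theorem itself.
Both of its halves follow from one sparse set of edges in the grid $\Z^{r}$,
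made of the boundaries of the cubes centred at a maximal separated set.

Several ideas are borrowed. The plan for the relative theorem, with cones for one
inequality and contraction in a covering for the other, is Yoshida's.
So is the use of that theorem together with Delzant's gluing of complexes along
vertices \cite[Lemma I.1.4]{delzant}.
Assigning to a triangle its centre in a tree underlies the work of
Dunwoody~\cite{dunwoody} and Delzant, and the proof of additivity of the simplicial
volume in~\cite{bbfipp}. Sparse cuts and sparse connected subgraphs are familiar
from the ergodic theory of amenable groups~\cite{ow} and the theory of
cost~\cite{gaboriau}.

Besides standard 3-manifold theory and \eqref{eq:soma}, we quote two facts which
are also quoted in~\cite{yoshida}: 3-manifold groups are residually finite,
and finite coverings of a JSJ piece are dominated by ones induced from the
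whole manifold. No result of \cite{delzant} or \cite{yoshida} is assumed.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} expresses the definitions in terms of group actions.
Section~\ref{sec:rel} proves the relative theorem.
Section~\ref{sec:hyp} compares $\sT$ with hyperbolic volume; it is needed only for
Corollary~\ref{cor:main}.
Section~\ref{sec:add} proves additivity.

\section{Preliminaries for stable presentation length}
\label{sec:prelim}

The \textit{presentation length} $T(G)$ is the minimum of
$\sum_{i}\max\{0,|r_{i}|-2\}$ over the finite presentations
$\langle x_{1},\dots,x_{n}\mid r_{1},\dots,r_{m}\rangle$ of $G$.

Each 2-cell $\sigma$ of a complex will be attached along a closed edge path,
possibly constant. The length $|\sigma|$ of this path is the number of
\textit{sides} of $\sigma$.
For a subcomplex $A$ of a 2-complex $X$, let $X\col A$ be obtained by collapsing
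each component of $A$ to its own point. A 2-cell outside $A$ loses exactly its
sides in $A$. Up to homotopy, the operation attaches a cone to each component
of $A$. By van Kampen's theorem, $X\col A$ is simply connected if $X$ is, and the
converse holds if the components of $A$ are simply connected.

\begin{dfn}
A \textit{$G$-complex} is a simply connected 2-complex $Y$ on which $G$ acts by
permuting cells, with finitely many orbits of cells and with trivial stabilizers
of edges and 2-cells. It is \textit{free} if the vertex stabilizers are trivial too.
Its \textit{length} is
\[
\ell_{G}(Y)=\sum_{\sigma}\max\{0,|\sigma|-2\},
\]
where $\sigma$ runs over the orbits of 2-cells.
For a $G$-set $\Omega$ with finitely many orbits, $T(G;\Omega)$ is the infimum of
the lengths of the $G$-complexes whose vertex set consists of $\Omega$ and possibly
some additional free orbits.
\end{dfn}

The least length of a free $G$-complex is $T(G)$: take the universal covering of a
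presentation complex, or conversely collapse a maximal tree in the quotient.
Free orbits of vertices can be added on pendant edges, so $T(G;\Omega)=T(G)$
whenever $G$ acts freely on $\Omega$.

Without increasing the length, we can make every 2-cell a triangle or a bigon.
To do so, collapse the loops bounding monogons until none remain, delete the cells
without sides, and divide the larger cells by diagonals.
If $\Omega\neq\emptyset$, we can also remove an additional free orbit of vertices:
an orbit of edges joining it to another orbit forms disjoint stars, which we collapse.
Hence for $\Omega=\coprod_{i}G/C_{i}$, the number $T(G;\Omega)$ is the relative
presentation length $T(G;C_{1},\dots,C_{l})$ of \cite{delzant,yoshida},
which is defined there by the quotient orbihedra $G\bs Y$.

\begin{dfn}
The \textit{stable presentation lengths} are
\[
\sT(G)=\inf_{H}\frac{T(H)}{[G:H]},\qquad
\sT(G;\Omega)=\inf_{H}\frac{T(H;\Omega)}{[G:H]},
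\]
where $H$ runs over the finite index subgroups of $G$.
\end{dfn}

The stabilizers for $H$ acting on $\coprod_{i}G/C_{i}$ are the groups
$gC_{i}g^{-1}\cap H$, so the second number is Yoshida's $\sT(G;C_{1},\dots,C_{l})$.
Since $\ell_{H}(Y)=[G:H]\,\ell_{G}(Y)$, the ratios above do not increase when $H$
is replaced by a smaller subgroup. The infima can therefore be taken inside any
given $H$, which shows that
\begin{equation}\label{eq:mult}
\sT(H)=[G:H]\,\sT(G),\qquad \sT(H;\Omega)=[G:H]\,\sT(G;\Omega).
\end{equation}

\section{Stable presentation length relative to abelian subgroups}
\label{sec:rel}

Free abelian groups are understood to have finite rank.
Part (2) of the next theorem is \cite[Theorem 4.2]{yoshida}.
It will be important that part (1) allows ranks zero and one.

\begin{thm}\label{thm:rel}
Let $G$ be finitely presentable and residually finite, and let $\Omega$ be a $G$-set
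with finitely many orbits and free abelian stabilizers.
\begin{enumerate}
\item[(1)] We have $\sT(G)\leq\sT(G;\Omega)$. In particular, $\sT(G)\leq\ell_{G}(Y)$
for every $G$-complex $Y$ with free abelian vertex stabilizers.
\item[(2)] If all the stabilizers have rank at least two, then
$\sT(G)=\sT(G;\Omega)$.
\end{enumerate}
\end{thm}

Write $\Omega=\coprod_{i}G/C_{i}$ and fix a basis of each $C_{i}$.
Let $\Gamma_{i}$ be the graph with vertex set $G$ and an edge from $g$ to $gc$ for
each $g\in G$ and each basis element $c$ of $C_{i}$.
Then $G$ acts freely on $\Gamma=\coprod_{i}\Gamma_{i}$.
The components $\Gamma_{\omega}$ of $\Gamma$ are indexed by $\omega\in\Omega$,
and each is a standard grid $\Z^{r}$.

\begin{lem}\label{lem:wall}
For every $\epsilon>0$ there are a finite index subgroup $H\leq G$ and an
$H$-invariant set $W$ of edges of $\Gamma$ such that:
\begin{enumerate}
\item[(a)] $|H\bs W|\leq\epsilon\,[G:H]$;
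\item[(b)] deleting the edges of $W$ from $\Gamma$ leaves only finite components;
\item[(c)] if $\Gamma_{\omega}$ has rank at least two, the edges of $W$ in
$\Gamma_{\omega}$ form a nonempty connected graph $W_{\omega}$.
\end{enumerate}
\end{lem}

\begin{proof}
Measure distance in each grid by the maximum norm, and let different grids be
infinitely far apart. Fix a positive integer $R$.
By residual finiteness, some finite index normal subgroup $H$ contains no
nontrivial element of any $C_{i}$ of norm less than $R$.
As $H$ is normal, distinct vertices in one $H$-orbit are at distance at least $R$.

Consider one $\Gamma_{i}$, of rank $r\geq1$. Let $S$ be a maximal $H$-invariant set
of its vertices with mutual distances at least $R$.
Every vertex is at distance less than $R$ from $S$, since otherwise its orbit could
be added. The cubes $s\cdot\{1,\dots,R\}^{r}$ for $s\in S$ are disjoint, so
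$|H\bs S|\leq[G:H]/R^{r}$.
Put in $W$ every edge having an endpoint on the sphere of radius $R$ about some
$s\in S$.

A sphere has at most $2r(2R+1)^{r-1}$ vertices, each of valence $2r$.
Thus $\Gamma_{i}$ contributes at most $4r^{2}(2R+1)^{r-1}R^{-r}[G:H]$ orbits to $W$,
and (a) holds for large $R$.
Every vertex lies strictly inside one of the spheres, and a path from it which
avoids $W$ cannot reach that sphere. This gives (b).

Let $r\geq2$. Each sphere spans a connected graph.
If $d(s,s')\leq2R$, the spheres about $s$ and $s'$ meet.
Indeed, the intervals $I_{j}=[s_{j}-R,s_{j}+R]$ and $I'_{j}=[s'_{j}-R,s'_{j}+R]$
intersect and have equal length, so $I_{j}\cap I'_{j}$ contains an endpoint of each.
Take a vertex in $\prod_{j}(I_{j}\cap I'_{j})$ whose first coordinate is an endpoint
of $I_{1}$ and whose second is an endpoint of $I'_{2}$.
Finally, two points of $S$ in the same grid are joined by a sequence in $S$ with
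steps at most $2R$: follow an edge path and replace each vertex by a nearest point
of $S$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
It is enough to prove $\sT(G)\leq T(G;\Omega)$ for (1), and
$\sT(G;\Omega)\leq T(G)$ for (2). The theorem follows by applying these inequalities
to all finite index subgroups and using \eqref{eq:mult}.

(1) Let $Y$ be a $G$-complex with free abelian vertex stabilizers.
We take $\Omega$ to be its whole vertex set, and replace each vertex by a grid
as follows. Fill in the unit squares of $\Gamma$ to obtain a complex $Z$ with simply
connected components. For each edge of $Y$ from $\omega$ to $\omega'$, attach to $Z$
a new edge from a vertex of $\Gamma_{\omega}$ to a vertex of $\Gamma_{\omega'}$.
For each 2-cell of $Y$, attach a 2-cell along the corresponding new edges, joined up
by edge paths in $\Gamma$. These choices can be made equivariantly, because edges
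and 2-cells of $Y$ have trivial stabilizers.
The result $X$ satisfies $X\col Z=Y$, so it is a free $G$-complex.
Choose $L$ such that each edge of $X$ occurs at most $L$ times in all as a side
of 2-cells.

Now take $H$ and $W$ from Lemma~\ref{lem:wall}, and let $A$ be $\Gamma$ with the
edges of $W$ deleted. By (b), the stabilizer of a component of $A$ is a finite
subgroup of a free abelian group, hence trivial.
So $X\col A$ is a free $H$-complex.
A 2-cell of $X$ with $a$ sides on new edges and $w$ sides in $W$ contributes
\[
\max\{0,a+w-2\}\leq\max\{0,a-2\}+w
\]
to its length. Here $a=0$ for the squares of $Z$, and otherwise $a$ is the number of
sides of the corresponding cell of $Y$. Summing over the $H$-orbits, we get
\[
T(H)\leq\ell_{H}(Y)+L\,|H\bs W|\leq[G:H]\,(\ell_{G}(Y)+L\epsilon).
\]
Since $L$ is independent of $\epsilon$, we conclude that $\sT(G)\leq\ell_{G}(Y)$.

(2) Let $X$ be a free $G$-complex of length $T(G)$.
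Choose an equivariant map $f\colon\Gamma\to X$ taking vertices to vertices and edges
to edge paths, of length at most $L$ say.
Take $H$ and $W$ from Lemma~\ref{lem:wall}.
For each $\omega\in\Omega$, attach to $X$ by $f$ the cone over $W_{\omega}$ with apex
$\omega$. By (c) the result is simply connected, so it is an $H$-complex whose
vertex set consists of $\Omega$ and free orbits.
Each edge of $W$ adds one 2-cell with at most $L+2$ sides. Hence
\[
T(H;\Omega)\leq[G:H]\,(T(G)+L\epsilon),
\]
and $\sT(G;\Omega)\leq T(G)$.
\end{proof}

\section{Volume estimates for hyperbolic 3-manifolds}
\label{sec:hyp}

For a compact connected 3-manifold $M$, put $\sT(M)=\sT(\pi_{1}(M))$.
The group $\pi_{1}(M)$ is residually finite by Hempel~\cite{hempel} and
geometrization, so Theorem~\ref{thm:rel} applies to it.

\begin{prop}\label{prop:hyp}
There is a constant $K$ such that every orientable finite volume hyperbolic
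3-manifold $N=G\bs\HH$ satisfies
\[
\vol(N)/\pi\leq\sT(N)\leq K\,\vol(N).
\]
\end{prop}

For the upper bound we use a standard nerve construction; compare \cite{gelander}
and \cite[Theorem A]{dp}. Theorem~\ref{thm:rel}~(1) lets us treat each tube or cusp as
a single vertex, so no triangulation of the thick part is needed.
The lower bound is Cooper's inequality~\cite{cooper}, whose cusped case rests on an
isoperimetric inequality of Agol and Liu \cite[Lemma 4.4]{al}.
It is quoted in \cite{yoshida}, and we include a proof along their lines only for
completeness.

\begin{proof}[Proof of the upper bound]
By the Margulis lemma \cite[Ch.~5]{thurston}, there is a universal $\mu>0$ such that
two elements of $G$ commute if both move the same point less than $3\mu$.
The centralizer of a nontrivial element of $G$ is a maximal abelian subgroup $C$,
which is its own normalizer and is isomorphic to $\Z$ or $\Z^{2}$.
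Let $U_{C}\subset\HH$ be the set of points moved less than $\mu$ by some nontrivial
element of $C$. It is empty, an open tube about a geodesic, or an open horoball.
By the choice of $\mu$, a ball of radius $\mu$ meets at most one $U_{C}$.

Let $S$ be a maximal $G$-invariant subset of $\HH\setminus\bigcup_{C}U_{C}$ with mutual
distances at least $\mu$. If $b(t)$ denotes the volume of a ball of radius $t$, then
$|G\bs S|\leq\vol(N)/b(\mu/2)$.
By maximality, the open $\mu$-balls about $S$ and the nonempty $U_{C}$ cover $\HH$.
These sets are convex, so the 2-skeleton $Y$ of their nerve is simply connected
\cite[Corollary 4G.3]{hatcher}.

Every edge or triangle of $Y$ has a vertex in $S$, so its stabilizer is finite and
hence trivial. At most $k=b(5\mu/2)/b(\mu/2)$ points of $S$, including $s$, lie within
$2\mu$ of a point $s\in S$. So $s$ has at most $k$ neighbours in $Y$.
Thus $Y$ is a $G$-complex of length at most $k^{2}\vol(N)/b(\mu/2)$, with vertex
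stabilizers $1$, $\Z$ or $\Z^{2}$. Apply Theorem~\ref{thm:rel}~(1).
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $X$ be a free $G$-complex of length $T(G)$ made of triangles and bigons.
Map it equivariantly to $\HH$, with geodesic edges and each 2-cell going into the
convex hull of the images of its vertices.
If $F$ is the image, then $G\bs F$ has area at most $\pi\,T(G)$.

Remove open cusp neighbourhoods from $N$, triangulate the rest, and let
$\Sigma\subset\HH$ be the preimage of the 2-skeleton.
As $X$ is simply connected, there is an equivariant map $\Sigma\to X$.
Extend the composition $\Sigma\to F$ to an equivariant map $\phi\colon\HH\to\HH$ which
is the identity far out in the cusps.
It moves points a bounded distance, so it is proper of degree one.

Let $U$ be a component of $\HH\setminus F$. Then $\phi^{-1}(U)$ misses $\Sigma$, so it
is the disjoint union of its intersections with the open tetrahedra and horoballs
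of $\HH\setminus\Sigma$. Each intersection maps properly to $U$, and one of them has
nonzero degree and so maps onto $U$. Therefore $U$ lies in a horoball, centred at
$\xi$ say. If $g\neq1$ preserves $U$ and $x\in U$, then $g^{n}x\to\xi$, so $g$ fixes $\xi$.

Hence the unit vector field pointing away from $\xi$ descends to the image of $U$ in
$N$. Its divergence is $2$. By the divergence theorem, twice the volume of this image
is at most the area of its boundary; cusps are cut off along tori whose areas tend
to zero. Sum over the components of $N\setminus(G\bs F)$. Each face of $G\bs F$ is
counted from two sides, so $\vol(N)\leq\pi\,T(G)$.
Now apply this to all finite coverings of $N$.
\end{proof}

\section{Additivity for decompositions}
\label{sec:add}

Free products and JSJ decompositions are handled by one argument.

\begin{prop}\label{prop:tree}
Let a finitely presentable group $G$ act without inversion on a tree $\tree$, with
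finite quotient and finitely presentable vertex stabilizers $G_{v}$.
Let $V$ be a set of representatives for the orbits of vertices.
Assume either that the edge stabilizers are trivial, or that $G$ is residually
finite and they are free abelian of rank at least two. Then
\[
\sT(G)\geq\sum_{v\in V}\sT(G_{v}).
\]
Equality holds under the following condition:
\begin{itemize}
\item[$(*)$] for each $v\in V$, every finite index subgroup of $G_{v}$ contains
$H\cap G_{v}$ for some finite index subgroup $H$ of $G$.
\end{itemize}
\end{prop}

\begin{proof}
For trivial stabilizers, both conclusions of Theorem~\ref{thm:rel} hold without
residual finiteness, since then $T(H;\Omega)=T(H)$ for all $H$.
So we may use them in either case.
We assume that $\tree$ has an edge, and write $H_{v}=H\cap G_{v}$.

Take a free $G$-complex $X$ of length $T(G)$ made of triangles and bigons, and an
equivariant map $f$ from its vertices to the midpoints of edges of $\tree$.
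Call the components of $\tree\setminus\{v\}$ the \textit{branches} at $v$.
Let $A_{v}\subset X$ consist of the cells whose vertices are all sent into a single
branch at $v$, and put
\[
Y_{v}=X\col A_{v}.
\]
This complex is simply connected, and $G_{v}$ acts on it with trivial stabilizers of
edges and 2-cells. The stabilizer in $G_{v}$ of a component of $A_{v}$ preserves a
branch, so it fixes an edge of $\tree$.
Thus every vertex stabilizer of $Y_{v}$ is a subgroup of an edge stabilizer of $\tree$.

Fix a cell $\sigma$ of $X$. A translate $g\sigma$ lies outside $A_{v}$ only if $g^{-1}v$
belongs to the finite subtree spanned by the images of the vertices of $\sigma$.
This happens for finitely many cosets $G_{v}g$.
So $Y_{v}$ has finitely many orbits of edges and 2-cells, and also of vertices since
it is connected. Hence $Y_{v}$ is a $G_{v}$-complex.

A triangle of $X$ keeps three sides in $Y_{v}$ only if its vertices are sent into
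three different branches at $v$. Three points of a tree are separated in this way by
at most one vertex. So each $G$-orbit of triangles contributes at most one
$G_{v}$-orbit of triangles, for at most one $v\in V$.
With Theorem~\ref{thm:rel}~(1), this gives
\begin{equation}\label{eq:lower}
\sum_{v\in V}\sT(G_{v})\leq\sum_{v\in V}\ell_{G_{v}}(Y_{v})\leq T(G).
\end{equation}
If $H\leq G$ has finite index, dividing $H\bs G$ into $G_{v}$-orbits shows that
$\sum_{w\in H\bs Gv}[G_{w}:H_{w}]=[G:H]$.
Applying \eqref{eq:lower} to $H$ and using \eqref{eq:mult}, we obtain
\[
T(H)\geq\sum_{v\in V}\ \sum_{w\in H\bs Gv}\sT(H_{w})=[G:H]\sum_{v\in V}\sT(G_{v}).
\]
This proves the inequality.

Now assume $(*)$, and let $E(v)$ be the set of edges of $\tree$ at $v$.
By Theorem~\ref{thm:rel}~(2), $\sT(G_{v};E(v))=\sT(G_{v})$.
Given $\epsilon>0$, choose for each $v\in V$ a subgroup of $G_{v}$ attaining this
infimum to within $\epsilon$. By $(*)$ there is a finite index normal subgroup $H$ of
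$G$ such that each $H_{v}$ lies in the chosen subgroup. Then
\[
T(H_{w};E(w))\leq[G_{w}:H_{w}]\,(\sT(G_{w})+\epsilon)
\]
for $w\in V$, and by conjugation for every vertex $w$.

For one $w$ in each $H$-orbit, choose an $H_{w}$-complex $P_{w}$ realizing
$T(H_{w};E(w))$. The disjoint union of the spaces $H\times_{H_{w}}P_{w}$ has one
component for each vertex of $\tree$. Each edge of $\tree$ occurs as a vertex in the
two components belonging to its endpoints. Identify these two vertices.
Since the components are glued in the pattern of a tree, we get an $H$-complex.
Its nontrivial vertex stabilizers are stabilizers in $H$ of edges of $\tree$.
By Theorem~\ref{thm:rel}~(1),
\[
\sT(H)\leq\sum_{v\in V}\ \sum_{w\in H\bs Gv}T(H_{w};E(w))
\leq[G:H]\sum_{v\in V}(\sT(G_{v})+\epsilon).
\]
Divide by $[G:H]$ and let $\epsilon\to0$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.1]{yoshida}}]\label{thm:free}
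Any two finitely presentable groups satisfy $\sT(G_{1}*G_{2})=\sT(G_{1})+\sT(G_{2})$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:tree} to the Bass--Serre tree.
For $(*)$, take preimages under the retractions $G_{1}*G_{2}\to G_{i}$.
\end{proof}

For Seifert manifolds we repeat Yoshida's computation from
\cite[Theorem 5.2]{yoshida}.

\begin{lem}\label{lem:seifert}
If $M$ is a compact Seifert 3-manifold, then $\sT(M)=0$.
\end{lem}

\begin{proof}
By \eqref{eq:mult} we may pass to a finite covering which is an oriented circle
bundle over an oriented surface. If the surface has boundary, $\pi_{1}(M)$ has a
direct factor $\Z$. It is then isomorphic to a subgroup of index two, and
\eqref{eq:mult} gives the claim.
If the surface is a sphere, $\pi_{1}(M)$ is finite or $\Z$, and the claim is clear.

Otherwise let $g\geq1$ be the genus and $e$ the Euler number.
The usual presentation, with relators $z^{e}\prod_{i}[x_{i},y_{i}]$, $[x_{i},z]$ and
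$[y_{i},z]$, gives $T(\pi_{1}(M))\leq8g+|e|$.
Take a $d$-fold covering of the base and then a $d$-fold covering along the fibres.
The result has Euler number $e$ and genus at most $dg$.
So $\sT(M)\leq(8dg+|e|)/d^{2}$ for every $d$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.3]{yoshida}}]\label{thm:jsj}
Suppose that $M$ is a compact irreducible 3-manifold whose boundary is empty or
consists of incompressible tori, and that $M_{1},\dots,M_{h}$ are the Seifert and
hyperbolic pieces of its JSJ decomposition. Then
\[
\sT(M)=\sT(M_{1})+\dots+\sT(M_{h}).
\]
\end{thm}

\begin{proof}
Let $M$ be orientable. The residually finite group $\pi_{1}(M)$ acts on the
Bass--Serre tree with vertex groups $\pi_{1}(M_{i})$ and edge groups $\Z^{2}$.
Given a finite covering of $M_{i}$, there is a finite covering of $M$ in which a
component over $M_{i}$ factors through the given one
(\cite[Proposition 5.7]{ffm}; for closed $M$ see also \cite[Theorem A]{wz}).
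This is condition $(*)$, so Proposition~\ref{prop:tree} applies.

If $M$ is nonorientable, lift the decomposition to the orientable double covering.
The lifted hyperbolic pieces are the hyperbolic JSJ pieces of that covering, so the
claim follows from the orientable case, Lemma~\ref{lem:seifert} and \eqref{eq:mult}.
\end{proof}

\begin{cor}[{\cite[Corollary 5.4]{yoshida}}]\label{cor:main}
With $C=1/(KV_{3})$, every closed 3-manifold $M$ satisfies
\[
C\cdot\sT(M)\leq\|M\|\leq\frac{\pi}{V_{3}}\,\sT(M).
\]
\end{cor}

\begin{proof}
Both invariants are multiplicative under finite coverings, so we may take $M$
orientable. Each prime summand is irreducible or is the Seifert manifold
$S^{2}\times S^{1}$. Theorem~\ref{thm:free}, Lemma~\ref{lem:seifert} and
Theorem~\ref{thm:jsj} give $\sT(M)=\sum_{j}\sT(N_{j})$, where the $N_{j}$ are the
hyperbolic pieces. Sum Proposition~\ref{prop:hyp} over these pieces and compare with
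\eqref{eq:soma}.
\end{proof}

\end{document}
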